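\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A pathwise mass criterion for support propagation]{A pathwise mass criterion for support propagation in stochastic porous media equations}
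\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Sauerbrey and Utley on finite speed of propagation and waiting times for porous media equations with linear conservative noise. Transporting the kinetic equation along its characteristics removes the noise exactly. What remains is deterministic, and consists of one estimate for the local mass, an induction over dyadic radii, and one differential inequality. The argument also closes the gap between the known sufficient and necessary conditions: modulo stochastic transport, a ball has a positive waiting time if and only if the initial mass within distance $r$ of its points is uniformly $O(r^{d+2/(m-1)})$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the motion of the support of non-negative solutions to
\begin{equation}\label{spme}\tag{sPME}
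\dd u=\Delta(u^m)\,\dd t-\diver(u\circ\dd W),\qquad u(0)=u_0,
\end{equation}
on the torus, where $m>1$ and the Wiener process $W$ is regular in space. For noise of source type, finite speed of propagation is due to Barbu and R\"ockner \cite{BR}, Gess \cite{Gess}, and Fischer and Gr\"un \cite{FiG}. Superlinear conservative noise was treated by Gr\"un, Sauerbrey and Utley \cite{GSU}. In \eqref{spme} the noise moves the support on its own, along the stochastic flow
\begin{equation}\label{flow}
\dd\phi_t=\circ\,\dd W(t,\phi_t),\qquad \phi_0=\mathrm{id}.
\end{equation}
Sauerbrey and Utley \cite{SU} therefore introduced waiting times relative to $\phi$, and proved that almost surely
\begin{enumerate}[label=(\Roman*)]
\item the speed of propagation is finite;
\item the relative waiting time is positive if $u_0$ is flat enough at the edge of its support;
\item the relative waiting time is zero if $u_0$ is steep enough there.
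\end{enumerate}
We know of no other proof of these results. Under the same assumptions on the data, we deduce all three from a single necessary and sufficient condition, Theorem~\ref{main}. It also removes the logarithmic gap between (II) and (III) in \cite{SU}.

Section~\ref{S2} states the results, and Section~\ref{S3} collects what we need about the flow. In Section~\ref{S4} we eliminate the noise. Sections~\ref{S5} and~\ref{S6} prove the two halves of the criterion and use no probability.

\subsection{The pathwise method}
In \cite{SU}, the energy $\int u^2$ is localized by a weight that moves with $\phi$. Since the flow does not preserve volume, a martingale term survives, and the resulting estimate holds in expectation. It is derived through a viscous approximation, improved by an iteration lemma, and turned into an almost sure statement by a filtering argument with a sequence of stopping times.

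We let the flow act on the values of $u$ as well as on its argument, and consider
\begin{equation}\label{v}
v(t,y)=J_t(y)\,u(t,\phi_t(y)),\qquad J_t=\det D\phi_t .
\end{equation}
For each fixed realization, $v$ solves a porous media equation
\[
\partial_t v=\diver(A\nabla v^m+b\,v^m)
\]
with bounded coefficients and uniformly elliptic $A$. The entropy inequalities for this equation can be read off directly from the definition of a kinetic solution. One of them, with an entropy of linear growth, bounds the mass in a ball in terms of the mass in the ball of twice the radius. This bound is scale invariant, so it can be repeated down to a point on a fixed time interval. Apart from the existence of the flow, the tools are It\^o's formula, the stochastic Fubini theorem, and the inequalities of Sobolev and Poincar\'e.

\subsection{Other related literature}
The ingredients have well-known precedents. For $W=0$ the criterion is classical; see Alikakos \cite{Al}, the closely related estimates in \cite{AC,BCP}, and the monograph \cite{Va}. Flow transformations of SPDEs go back to Kunita \cite{Ku}, and recent uses include \cite{ASV,GGM}. Transporting kinetic test functions along volume-preserving characteristics is an idea of Lions, Perthame and Souganidis \cite{LPS} and of Gess and Souganidis \cite{GS}. For porous media equations with smoother coefficients, Fehrman and Gess \cite{FG19} take an identity like our Lemma~\ref{transported} as the definition of a solution. We prove that identity for the solutions of \cite{FG24}, which are the ones studied in \cite{SU}.

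The bounded test function in Section~\ref{S5} is of the kind used by Boccardo and Gallou\"et \cite{BG}. Passing a mass bound to smaller and smaller scales with a fixed time horizon is the strategy of De Nitti and Fischer \cite{DF} for the thin-film equation. Section~\ref{S6} is a version of the argument of Chipot and Sideris \cite{CS}, which \cite{SU} also follows. We raise their test function to a high power, so that $\phi$ need not be close to the identity.

\subsection{Notation}
We fix $L,T>0$ and put $\T^d=\R^d/2L\mathbb Z^d$. Open balls in $\T^d$ are denoted by $B_r(x)$, and $B_r$ is the ball about the origin of $\R^d$. The $\beta_k=(\beta_k^{(i)})_{i=1}^d$, $k\in\N$, are independent Brownian motions on a filtered probability space satisfying the usual conditions. Points of $Z=\T^d\times(0,\infty)$ are written $(x,\xi)$, and $\la\cdot,\cdot\ra$ is the pairing of functions or measures on $Z$. We often omit Lebesgue differentials. Throughout,
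\[
p=d+\frac{2}{m-1}.
\]

\section{Rigorous statement of the main results}\label{S2}

Our standing assumptions are those of \cite{SU}: for some $\alpha\in(0,1)$,
\begin{gather}
0\le u_0\in L^2(\T^d),\tag{A1}\label{A1}\\
m\in(1,\infty),\tag{A2}\\
W=\sum_k\psi_k\beta_k,\qquad (\psi_k)_k\in C^{2+\alpha}(\T^d;\ell^2),\qquad \sum_k\psi_k\nabla\psi_k\in C^{2+\alpha}(\T^d;\R^d).\tag{A3}\label{A3}
\end{gather}
Set $\Psi_1=\sum_k\psi_k^2$, $\Psi_2=\sum_k\psi_k\nabla\psi_k$ and $\Psi_3=\sum_k|\nabla\psi_k|^2$.

\begin{defn}[Kinetic solution \cite{FG24}]\label{kin}
A non-negative, adapted process $u$ with continuous paths in $L^1(\T^d)$ is a kinetic solution to \eqref{spme} if
\begin{enumerate}[label=(\roman*)]
\item almost surely, $\|u(t)\|_{L^1}=\|u_0\|_{L^1}$ for all $t\in[0,T]$;
\item $u\in L^2(\Omega\times[0,T]\times\T^d)$;
\item $(u\wedge K)\vee K^{-1}\in L^2(\Omega\times[0,T];H^1(\T^d))$ for all $K\in\N$;
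\end{enumerate}
and there is a random, non-negative, locally finite measure $q$ on $Z\times[0,T]$, with $\int_0^t\!\int e\,\dd q$ predictable for all $e\in C_c^\infty(Z)$, such that
\begin{enumerate}[label=(\roman*),start=4]
\item almost surely, $q\ge m\,\delta(\xi-u)\,\xi^{m-1}|\nabla u|^2$;
\item $\E\,q(\T^d\times[K,K+1]\times[0,T])\to0$ as $K\to\infty$;
\item for every $e\in C_c^\infty(Z)$, the function $\chi_t(x,\xi)=\mathbf 1_{\{0<\xi<u(t,x)\}}$ satisfies, almost surely for all $t$,
\begin{equation}\label{kineq}
\begin{split}
\la\chi_t,e\ra={}&\la\mathbf 1_{\{0<\xi<u_0\}},e\ra-\int_0^t\!\!\int\Big(\nabla u^m+\tfrac12\Psi_1\nabla u+\tfrac12u\Psi_2\Big)\cdot(\nabla_xe)(x,u)-\int_0^t\!\!\int\partial_\xi e\,\dd q\\
&+\frac12\int_0^t\!\!\int\big(u\nabla u\cdot\Psi_2+u^2\Psi_3\big)(\partial_\xi e)(x,u)-\sum_{k,i}\int_0^t\!\!\int e(x,u)\,\partial_i(\psi_ku)\,\dd x\,\dd\beta_k^{(i)}.
\end{split}
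\end{equation}
\end{enumerate}
\end{defn}

Here $\nabla u$ is defined through (iii) on $\{u>0\}$ and is zero elsewhere. The factor $\Psi_3$ in \eqref{kineq} is missing by a misprint in \cite{SU}; compare \cite{GSU}. Fehrman and Gess \cite{FG24} proved that under \eqref{A1}--\eqref{A3} there is exactly one kinetic solution. We denote it by $u$ and use nothing about it beyond Definition~\ref{kin}.

\begin{defn}[Waiting times \cite{SU}]
The parabolic and the absolute waiting time of a ball $B\subset\T^d$ are
\[
T_w^\phi(B)=T\wedge\inf\Big\{t>0:\int_{\phi_t(B)}u(t)>0\Big\},\qquad
T_w(B)=T\wedge\inf\Big\{t>0:\int_{B}u(t)>0\Big\}.
\]
\end{defn}

\begin{thm}\label{main}
Assume \eqref{A1}--\eqref{A3}. Almost surely, for every ball $B\subset\T^d$ of radius at most $L$,
\[
T_w^\phi(B)>0\qquad\Longleftrightarrow\qquad M(B):=\sup_{x\in B}\ \sup_{r>0}\ r^{-p}\int_{B_r(x)}u_0<\infty .
\]
\end{thm}

Let $x_0\notin\supp u_0$ and $R_0=\dist(x_0,\supp u_0)$, and write $\mathcal A_r=B_{R_0+r}(x_0)\setminus B_{R_0}(x_0)$. The first corollary contains Theorem~2.5 and Corollary~2.6 of \cite{SU}.

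\begin{col}\label{lower}
The following statements hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item $T_w^\phi(B_R(x_0))>0$ for $0<R<R_0\wedge L$.
\item $T_w(B_R(x_0))>0$ for $0<R<R_0\wedge L$.
\item $T_w^\phi(B_{R_0}(x_0))>0$, provided that $R_0<L$ and, for some $r_0>0$,
\begin{equation}\label{flat}
\sup_{0<r<r_0}r^{-d-\frac4{m-1}}\int_{\mathcal A_r}u_0^2<\infty\qquad\text{or}\qquad
\sup_{0<r<r_0}r^{-\frac2{m-1}}\sup_{\mathcal A_r}u_0<\infty .
\end{equation}
\end{enumerate}
\end{col}

\begin{remark}
In \cite{SU} the two quantities in \eqref{flat} are divided in addition by $f(r)$ and $\sqrt{f(r)}$, respectively. The function $f$ is meant to decay at $0$. With $\kappa=(m+1)/2$, the requirement is that
\[
\sum_n a_{n-1}^{\kappa}/a_n<\infty\quad\text{and}\quad\sum_n f(2^{1-n}r_0)/a_n<\infty\qquad\text{for some positive sequence }(a_n).
\]
This needs a restriction on the size of $a_n$. Otherwise a rapidly growing sequence would admit every $f$, and the assertion would contradict Corollary~\ref{upper} below. The proof in \cite{SU} needs its thresholds $2^{-(d+4/(m-1))n}a_n$ to tend to zero, and we read this as part of the hypothesis.

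That hypothesis implies \eqref{flat}. Indeed, $a_n\ge2a_{n-1}^\kappa$ for large $n$, so a single term $a_n\ge1$ with large index would force doubly exponential growth. Hence $(a_n)$ is bounded, and $f(2^{-n}r_0)\to0$. Since $\mathcal A_r$ increases with $r$, it suffices to check \eqref{flat} along the radii $2^{-n}r_0$.
\end{remark}

The second corollary contains Theorem~2.7 and Corollary~2.8 of \cite{SU}. There, the supremum in (i) is restricted to a subset of the pairs $(y,\eps)$.

\begin{col}\label{upper}
Let $R_0<L$. Each of the following conditions implies that $T_w^\phi(B_{R_0}(x_0))=0$ almost surely.
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\sup_{y\in B_{R_0}(x_0),\ 0<\eps\le L}\ \eps^{-4-p}\int_{\T^d}\big(\eps^2-\dist(x,y)^2\big)_+^2\,u_0(x)\,\dd x=\infty$.
\item For some truncated cone $\mathcal C$ with vertex $\tilde x\in\partial B_{R_0}(x_0)$,
\[
\limsup_{\eps\downarrow0}\ \inf_{x\in B_\eps(\tilde x)\cap\mathcal C}\ \frac{u_0(x)}{\dist(x,\tilde x)^{2/(m-1)}}=\infty .
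\]
\end{enumerate}
\end{col}

For example, let $d=1$ and $u_0(x)=x_+^\gamma$ near $0$. A short interval $(-\eps,0)$ has a positive parabolic waiting time exactly when $\gamma\ge2/(m-1)$. The case of equality is not covered by \cite{SU}.

\section{Preliminaries on the stochastic flow and its lift}\label{S3}

The It\^o form of \eqref{flow} is $\dd\phi=\frac12\Psi_2(\phi)\,\dd t+\sum_k\psi_k(\phi)\,\dd\beta_k$. By \eqref{A3} its coefficients are periodic and of class $C^{2+\alpha}$. For such coefficients, Kunita's theorem \cite[Theorem 4.6.5]{Ku} provides a version of the solution with the following properties (see also \cite[Section 2]{ASV}). Almost surely, every $\phi_t$ is a $C^2$-diffeomorphism of $\T^d$, and $\phi$, $\phi^{-1}$ and their spatial derivatives up to order two are continuous in $(t,x)$. Moreover, $D\phi$ solves the linearized equation. It\^o's formula for the determinant then gives Liouville's formula
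\begin{equation}\label{liouville}
\dd J=J\Big(\tfrac12(\diver\Psi_2)(\phi)\,\dd t+\sum_k\nabla\psi_k(\phi)\cdot\dd\beta_k\Big)=J\sum_k\nabla\psi_k(\phi)\cdot\circ\,\dd\beta_k .
\end{equation}
In particular $J>0$. For $j=(k,i)$ put $\beta^j=\beta_k^{(i)}$, and define on $Z$
\[
Y_j=\psi_k\,\partial_i-\xi\,(\partial_i\psi_k)\,\partial_\xi,\qquad
\Phi_t(y,\xi)=\big(\phi_t(y),\,\xi/J_t(y)\big).
\]
The vector fields $Y_j$ are divergence free, and each $\Phi_t$ is a $C^1$-diffeomorphism of $Z$ with Jacobian determinant one. By \eqref{flow} and \eqref{liouville}, $\dd\Phi=\sum_jY_j(\Phi)\circ\dd\beta^j$.

\begin{lemma}
Let $g\in C_c^1(Z)$ and $g_t=g\circ\Phi_t^{-1}$. For every $e\in C_c^\infty(Z)$,
\begin{equation}\label{geq}
\dd\la g_t,e\ra=-\sum_j\la Y_jg_t,e\ra\,\dd\beta^j-\frac12\sum_j\la Y_jg_t,Y_je\ra\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, $\dd e(\Phi)=\sum_j(Y_je)(\Phi)\,\dd\beta^j+\frac12\sum_j(Y_j^2e)(\Phi)\,\dd t$, and the integrands are bounded. Multiply by $g$ and integrate over $Z$. Since $\Phi_t$ preserves volume, this gives
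\[
\dd\la g_t,e\ra=\sum_j\la g_t,Y_je\ra\,\dd\beta^j+\frac12\sum_j\la g_t,Y_j^2e\ra\,\dd t.
\]
Now integrate by parts, using $\diver Y_j=0$.
\end{proof}

\section{Pathwise (in)equalities for the transported solution}\label{S4}

We first record the global integrability that will let us remove cut-offs in $\xi$.

\begin{lemma}\label{finite}
Almost surely, $q$ is a finite measure and $u^{(m+1)/2}\in L^2(0,T;H^1(\T^d))$. In particular, $u^m\in L^1(0,T;W^{1,1}(\T^d))$.
\end{lemma}

\begin{proof}
In \eqref{kineq} take $e=h(\xi)$, where $0\le h\in C_c^\infty(0,\infty)$ and $|h'|\le1$. We have $h'(u)u\nabla u=\nabla G(u)$ with $G(s)=\int_0^s\xi h'(\xi)\,\dd\xi$, and $|G(s)|\le s^2/2$. The stochastic integral has mean zero by Definition~\ref{kin}\,(iii). Hence
\[
\E\int_0^T\!\!\int h'\,\dd q\le\frac12\int u_0^2+\frac12\,\E\int_0^T\!\!\int\big(u^2h'(u)\Psi_3-G(u)\diver\Psi_2\big)\le C_0,
\]
where $C_0$ is independent of $h$ by (ii). Given $n\ge2$ and $K>n+1$, we can choose $h$ with $h'=1$ on $[1/n,n]$ and $h'\ge0$ outside $[K,K+2n]$. Letting $K\to\infty$ and using (v), we get $\E\,q(\T^d\times[1/n,n]\times[0,T])\le C_0$. As $n$ is arbitrary, $q$ is almost surely finite.

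By (iv), the gradients of $w_K=((u\wedge K)\vee K^{-1})^{(m+1)/2}$ are then bounded in $L^2([0,T]\times\T^d)$. By (i) and Chebyshev's inequality, each $w_K(t)$ is bounded by a fixed constant on half of the torus. Poincar\'e's inequality thus bounds $w_K$ in $L^2(0,T;H^1)$, and we let $K\to\infty$. The last claim follows from $\nabla u^m=\frac{2m}{m+1}u^{(m-1)/2}\nabla u^{(m+1)/2}$.
\end{proof}

The noise acts on $\chi_t$ exactly as it acts on $g_t$, so it drops out of their pairing.

\begin{lemma}\label{transported}
Almost surely, for all $g\in C_c^1(Z)$ and $t\in[0,T]$,
\begin{equation}\label{pathwise}
\la\chi_t,g_t\ra+\int_0^t\!\!\int\nabla u^m\cdot(\nabla_xg_s)(x,u)+\int_0^t\!\!\int\partial_\xi g_s\,\dd q=\la\chi_0,g\ra .
\end{equation}
\end{lemma}

\begin{proof}
All terms are continuous under $C^1$-convergence of $g$ with supports in a fixed compact set. By separability it therefore suffices to treat one $g$. By stopping, we may assume that the first and second derivatives of $\phi_t$ and $\phi_t^{-1}$ are bounded by a deterministic constant. Then the $g_t$ are bounded in $C^1$ and supported in a fixed compact set. Let $Q\subset Z$ be a compact neighbourhood of that set.

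By Definition~\ref{kin}\,(iii), $\nabla_{x,\xi}\chi_t=\delta(\xi-u)(\nabla u,-1)$ is a locally finite measure, and its total variation $\Gamma_t$ on $Q$ belongs to $L^2(\Omega\times[0,T])$. In particular $Y_j\chi=\delta(\xi-u)\,\partial_i(\psi_ku)$, so that
\[
\sum_j\la Y_j\chi,Y_je\ra=\int(\Psi_1\nabla u+u\Psi_2)\cdot(\nabla_xe)(x,u)-\int(u\nabla u\cdot\Psi_2+u^2\Psi_3)(\partial_\xi e)(x,u).
\]
Writing $\dd\mathcal R(e)=\int\nabla u^m\cdot(\nabla_xe)(x,u)\,\dd x\,\dd t+\int_Z\partial_\xi e\,\dd q$, we can thus restate \eqref{kineq} as
\begin{equation}\label{chieq}
\dd\la\chi,e\ra+\dd\mathcal R(e)=-\sum_j\la Y_j\chi,e\ra\,\dd\beta^j-\frac12\sum_j\la Y_j\chi,Y_je\ra\,\dd t .
\end{equation}

Let $\rho_\eps$ be an even mollifier on $\T^d\times\R$ of small radius $\eps$, and let $P$ denote convolution with $\rho_\eps*\rho_\eps$. Take $e=\rho_\eps(z-\cdot)$ in \eqref{geq} and \eqref{chieq}, apply the scalar product rule, and integrate over $z$. The stochastic Fubini theorem applies because $\Gamma\in L^2$. Suppressing the index $t$, we obtain
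\begin{align*}
\dd\la\chi,Pg\ra+\dd\mathcal R(Pg)={}&-\sum_j\Big(\la Y_j\chi,Pg\ra+\la Y_jg,P\chi\ra\Big)\dd\beta^j\\
&+\sum_j\Big(\la Y_j\chi,PY_jg\ra-\tfrac12\la Y_j\chi,Y_jPg\ra-\tfrac12\la Y_jg,Y_jP\chi\ra\Big)\dd t .
\end{align*}

Now let $\eps\to0$. We have $Pg_t\to g_t$ in $C^1$, uniformly in $t$, so the time integral of the left-hand side converges to the difference of the two sides of \eqref{pathwise}. Furthermore, $P\chi\to\chi$ in $L^1(Q)$, the measures $\nabla_{x,\xi}P\chi=P\nabla_{x,\xi}\chi$ converge weakly-$*$ to $\nabla_{x,\xi}\chi$, and $(Y_jg)_j$ is a continuous $\ell^2$-valued function. Hence the three sums in the drift all tend to $\sum_j\la Y_j\chi,Y_jg\ra$, and their coefficients add up to zero. The stochastic integrand tends in $\ell^2$ to $\la Y_j\chi,g\ra+\la Y_jg,\chi\ra$, which vanishes because $\diver Y_j=0$. Both integrands are bounded by $C(1+\Gamma_t)$. By dominated convergence, the time integral of the right-hand side tends to zero in probability, uniformly in $t$.
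\end{proof}

From now on we fix a realization for which $\phi$ has the properties listed in Section~\ref{S3}, and for which Definition~\ref{kin}\,(i), (iv) and Lemmas~\ref{finite} and~\ref{transported} hold. Let $v$ be given by \eqref{v}, and put
\[
A=J^{1-m}(D\phi^{\top}D\phi)^{-1},\qquad b=-mA\nabla\log J .
\]
By compactness of $[0,T]\times\T^d$, there is a finite $\Lambda$ with
\begin{equation}\label{bounds}
\Lambda^{-1}\mathrm{Id}\le A\le\Lambda\,\mathrm{Id},\qquad |DA|+|b|\le\Lambda .
\end{equation}
The function $v$ inherits the regularity in Lemma~\ref{finite}. It satisfies $v(0)=u_0$ and $\int_Bv(t)=\int_{\phi_t(B)}u(t)$, so $T_w^\phi(B)$ is the time at which $v$ enters $B$. We call $h\in C^1([0,\infty))$ \emph{admissible} if $h(\xi)$ and $\xi h'(\xi)$ are non-negative and bounded.

\begin{prop}\label{entropy}
Let $h$ be admissible, $S(\xi)=\int_0^\xi h$, and $0\le\zeta\in C^2(\T^d)$. Then, for all $t\in[0,T]$,
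\begin{gather}
\int\zeta S(v(t))+\int_0^t\!\!\int(A\nabla v^m+bv^m)\cdot\nabla\big(\zeta h(v)\big)\le\int\zeta S(u_0),\label{E}\\
\int\zeta v(t)=\int\zeta u_0+\int_0^t\!\!\int v^m\big(\diver(A\nabla\zeta)-b\cdot\nabla\zeta\big).\label{M}
\end{gather}
\end{prop}

\begin{proof}
Let $g(y,\xi)=\zeta(y)h(\xi)$, so that $g_t(x,\xi)=\zeta(y)h(\xi J_t(y))$ with $y=\phi_t^{-1}(x)$. Since $\chi_t\circ\Phi_t=\mathbf 1_{\{0<\xi<v\}}$, we have $\la\chi_t,g_t\ra=\int\zeta S(v(t))$.

Choose a smooth non-decreasing $\vartheta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$, and set $\vartheta_n(\xi)=\vartheta(n\xi)-\vartheta(\xi/n)$. Then $\vartheta_n\in C_c^\infty(0,\infty)$, $|\xi\vartheta_n'|\le C$ and $\vartheta_n'\ge-C$. Near any given point, $\vartheta_n=1$ for large $n$. Apply \eqref{pathwise} to $g\vartheta_n$. The gradients $\nabla_x(g\vartheta_n)_s$ are uniformly bounded, and the derivatives $\partial_\xi(g\vartheta_n)_s$ are uniformly bounded from below. By Lemma~\ref{finite}, dominated convergence and Fatou's lemma, \eqref{pathwise} therefore holds for $g$ with ``$\le$'' in place of ``$=$''. As $\partial_\xi g_s\ge0$, we may replace $q$ by its lower bound from Definition~\ref{kin}\,(iv). The chain rule then gives
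\[
\int\zeta S(v(t))+\int_0^t\!\!\int\nabla u^m\cdot\nabla\big[g_s(x,u(s,x))\big]\le\int\zeta S(u_0).
\]
The substitution $x=\phi_s(y)$ turns $u^m$ into $J^{-m}v^m$ and $g_s(x,u)$ into $\zeta h(v)$. This is \eqref{E}.

For $h\equiv1$, \eqref{E} becomes \eqref{M} with ``$\le$'' after an integration by parts. Replacing $\zeta$ by $\max\zeta-\zeta$ and using conservation of mass gives the opposite inequality.
\end{proof}

\begin{remark}[Scaling]\label{scaling}
Let $x\in\T^d$ and $0<r\le r_*:=1\wedge(L/4)$. Then $\tilde v(t,y)=r^{-2/(m-1)}v(t,x+ry)$ satisfies \eqref{E} and \eqref{M} for test functions supported in $\overline{B_3}$, with initial value $\tilde v(0)$ and coefficients $A(t,x+ry)$ and $r\,b(t,x+ry)$. Here we use that admissibility is invariant under dilations of $\xi$. The new coefficients obey \eqref{bounds} with the same $\Lambda$, and time is not rescaled. Moreover, $\int_{B_\rho}\tilde v=r^{-p}\int_{B_{\rho r}(x)}v$ for $\rho\le3$.
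\end{remark}

\section{Proofs of sufficiency in Theorem~\ref{main} and of Corollary~\ref{lower}}\label{S5}

In this section and the next, $c$ and $C$ denote positive constants that depend only on $d$, $m$ and $\Lambda$, unless they come from a hypothesis on $u_0$.

\begin{prop}\label{doubling}
Let $x\in\T^d$ and $\mu_r(t)=r^{-p}\int_{B_r(x)}v(t)$. For $0<r\le r_*$ and $t\in[0,T]$,
\begin{equation}\label{step}
\mu_r(t)\le C\big(1+\mu_{2r}(0)\big)+C\int_0^t\big(1+\mu_{2r}(s)\big)^{m+2}\,\dd s .
\end{equation}
\end{prop}

\begin{proof}
We rescale as in Remark~\ref{scaling} and write $v$ for $\tilde v$. Let $N=(d+1)(m+2)$ and $\sigma=1/N$, and fix a smooth $\theta$ with $\mathbf 1_{B_1}\le\theta\le\mathbf 1_{B_2}$. We use \eqref{E} with
\[
\zeta=\theta^{2N},\qquad h(\xi)=1-(1+\xi)^{-\sigma}.
\]
Since $h(1)(\xi-1)\le S(\xi)\le\xi$, it suffices to show that the integrand $I=(A\nabla v^m+bv^m)\cdot\nabla(\zeta h(v))$ satisfies, at almost every time,
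\begin{equation}\label{goal}
\int I\ge-C\Big(\int_{B_2}V\Big)^{m+2},\qquad\text{where } V=\max(v,1).
\end{equation}
Put
\[
\mathcal D=\theta^{2N}v^{m-1}V^{-1-\sigma}|\nabla v|^2,\qquad \mathcal E=\theta^{2N-2}V^{m+\sigma},\qquad w=\theta^NV^{(m-\sigma)/2}.
\]
We have $0\le h\le1$, and $h'(v)$ is comparable to $V^{-1-\sigma}$. Expanding $I$ and using \eqref{bounds}, we find
\[
I\ge c\,\mathcal D-C\theta^{2N-1}\big(v^{m-1}|\nabla v|+v^m\big)\ge c\,\mathcal D-C\big(\sqrt{\mathcal D\mathcal E}+\mathcal E\big)\ge\tfrac c2\,\mathcal D-C\mathcal E .
\]
Also $w\in H_0^1(B_2)$ and $|\nabla w|^2\le C(\mathcal D+\mathcal E)$. Sobolev's inequality $\|w^2\|_{L^{1+1/d}}\le C\|\nabla w\|_{L^2}^2$ therefore gives
\begin{equation}\label{sob}
\int I\ge c\,\|w^2\|_{L^{1+1/d}}-C\int\mathcal E .
\end{equation}
By the choice of $\sigma$, and because $V\ge1$,
\[
\mathcal E=(w^2)^{1-\sigma}\,V^{\sigma(m+2-\sigma)}\le(w^2)^{1-\sigma}\,V^{1/(d+1)}.
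\]
H\"older's inequality on $B_2$ and Young's inequality yield, for every $\eps>0$,
\[
\int\mathcal E\le C\,\|w^2\|_{L^{1+1/d}}^{1-\sigma}\Big(\int_{B_2}V\Big)^{\frac1{d+1}}\le\eps\,\|w^2\|_{L^{1+1/d}}+C_\eps\Big(\int_{B_2}V\Big)^{m+2}.
\]
Inserting this into \eqref{sob} with $\eps$ small proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, sufficiency]
Suppose that $M=M(B)<\infty$. With $C$ from \eqref{step}, set
\[
K=r_*^{-p}\|u_0\|_{L^1}+C(1+M)+1,\qquad \tau=T\wedge\frac{1}{C(1+K)^{m+2}} .
\]
Let $x\in B$. Conservation of mass gives $\mu_{r_*}\le K$ on $[0,\tau]$. If $r\le r_*$ and $\mu_{2r}\le K$ on $[0,\tau]$, then \eqref{step} gives $\mu_r\le C(1+M)+1\le K$ on $[0,\tau]$. By induction,
\[
r^{-d}\int_{B_r(x)}v(t)\le K\,r^{2/(m-1)}\qquad\text{for all }x\in B,\ t\in[0,\tau],\ r=2^{-n}r_*,\ n\in\N.
\]
By Lebesgue's differentiation theorem, $v(t)=0$ almost everywhere in $B$ for each $t\le\tau$. Thus $T_w^\phi(B)\ge\tau>0$.
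\end{proof}

\begin{proof}[Proof of Corollary~\ref{lower}]
(i) If $x\in B_R(x_0)$ and $r<R_0-R$, then $B_r(x)$ does not meet $\supp u_0$. Hence $M(B_R(x_0))\le(R_0-R)^{-p}\|u_0\|_{L^1}$.

(ii) Take $R<R'<R_0\wedge L$. Since $\phi_t^{-1}\to\mathrm{id}$ uniformly as $t\downarrow0$, we have $B_R(x_0)\subset\phi_t(B_{R'}(x_0))$ for small $t$. Now apply (i) with $R'$.

(iii) For $x\in B_{R_0}(x_0)$, the function $u_0$ vanishes almost everywhere on $B_r(x)\setminus\mathcal A_r$. So
\[
\int_{B_r(x)}u_0\le C\min\Big\{r^{d/2}\Big(\int_{\mathcal A_r}u_0^2\Big)^{1/2},\ r^d\sup_{\mathcal A_r}u_0\Big\}.
\]
Under either condition in \eqref{flat}, this is at most $Cr^p$ for $r<r_0$. Radii $r\ge r_0$ contribute at most $r_0^{-p}\|u_0\|_{L^1}$ to the supremum, so $M(B_{R_0}(x_0))<\infty$.
\end{proof}

\section{Proofs of necessity in Theorem~\ref{main} and of Corollary~\ref{upper}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{main}, necessity]
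Let $B$ have radius $R$, and suppose that $\tau=T_w^\phi(B)>0$. Let $x\in B$ and $r\le R\wedge r_*$. Moving $x$ towards the centre of $B$ by a distance of at most $r$, we find a point $x'$ with $B_r(x')\subset B$ and $B_r(x)\subset B_{2r}(x')$. We rescale about $x'$ as in Remark~\ref{scaling}. Then $\tilde v(t)=0$ almost everywhere in $B_1$ for $0<t<\tau$.

Put $\gamma(y)=9-|y|^2$ and $\zeta=\gamma_+^n$ with $n\ge3$. For $1\le|y|<3$ we have $|\nabla\gamma|\ge2$, so the rescaled coefficients satisfy
\begin{align*}
\diver(A\nabla\zeta)-b\cdot\nabla\zeta&=n\gamma^{n-2}\Big((n-1)A\nabla\gamma\cdot\nabla\gamma+\gamma\big(\diver(A\nabla\gamma)-b\cdot\nabla\gamma\big)\Big)\\
&\ge n\gamma^{n-2}\Big(\frac{4(n-1)}{\Lambda}-C\Big)\ \ge\ \zeta ,
\end{align*}
once $n=n(d,\Lambda)$ is large enough. By \eqref{M} and Jensen's inequality, the absolutely continuous function $X(t)=\int\zeta\tilde v(t)$ satisfies
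\[
X'\ge\int\zeta\tilde v^m\ge cX^m\qquad\text{almost everywhere on }(0,\tau).
\]
If $X(0)>0$, integration gives $X(0)^{1-m}\ge c(m-1)\tau$. Since $\zeta\ge1$ on $B_2$, we conclude in either case that
\[
r^{-p}\int_{B_r(x)}u_0\le\int_{B_2}\tilde v(0)\le X(0)\le C\tau^{-1/(m-1)} .
\]
Larger radii contribute at most $(R\wedge r_*)^{-p}\|u_0\|_{L^1}$. Hence $M(B)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{upper}]
It suffices to show that $M(B_{R_0}(x_0))=\infty$. In case (i) this follows from $(\eps^2-\dist(\cdot,y)^2)_+^2\le\eps^4\mathbf 1_{B_\eps(y)}$.

In case (ii) there are $\eps_n\downarrow0$ such that $u_0\ge n\dist(\cdot,\tilde x)^{2/(m-1)}$ on $B_{\eps_n}(\tilde x)\cap\mathcal C$. By homogeneity, for large $n$ the mass of $u_0$ in $B_{\eps_n}(\tilde x)$ is at least $c_0\,n\,\eps_n^p$, where $c_0>0$ depends only on $m$ and the cone. This ball is contained in $B_{2\eps_n}(y_n)$ for some $y_n\in B_{R_0}(x_0)$. Hence $M(B_{R_0}(x_0))\ge2^{-p}c_0\,n$ for all large $n$.
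\end{proof}

\end{document}
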